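\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathsf A}
\newcommand{\m}{\mathsf m}
\newcommand{\F}{\mathcal F}

\title[Coefficient identification with final data]{Coefficient identification with final data: sharp observation time and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R30, 35K20.}
\keywords{inverse problem, parabolic equation, final data, stability estimate, non-uniqueness}

\begin{document}

\begin{abstract}
We study the recovery of the diffusion coefficient of a heat equation with homogeneous Dirichlet condition from one final state. We prove Lipschitz stability beyond an explicit observation time, in every dimension, with no assumption on the spacing of the eigenvalues and no knowledge of the coefficient on the boundary. This time is optimal up to an additive constant, and for nonnegative initial states it can be chosen independently of the state. We also show that uniqueness fails at every small time, even for a smooth positive initial state and smooth, almost constant coefficients that agree on the boundary.
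\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with $C^2$ boundary $\Gamma$, and let $d_\Omega$ be the distance to $\Gamma$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Fix $a_+>1$ and put
\[
\A=\{a\in W^{1,\infty}(\Omega):\ a\ge1,\ \|a\|_{W^{1,\infty}}\le a_+\}.
\]
For $a\in\A$ and a real $u_0\in L^2(\Omega)\setminus\{0\}$, let $u_a$ be the solution of
\begin{equation}\label{heat}
\begin{cases}
\partial_tu-\div(a\nabla u)=0&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\Gamma\times(0,\infty),\\
u=u_0&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
The inverse problem (P) asks for $a$, given $u_0$ and the single state $u_a(T)$.

Problem (P) is the case of zero boundary input of a question of Alessandrini \cite{A20}. Its elliptic counterpart is studied in \cite{A86,BCDPW}, and a one-dimensional result with monotone boundary input is due to Isakov \cite{Is}. The closest work is that of Triki \cite{Tr}, who proved for large $T$ that
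\begin{equation}\label{triki}
\|a-\tilde a\|_2\le Ce^{a_+\lambda_1^\Omega T}\|u_a(T)-u_{\tilde a}(T)\|_{H^2},
\end{equation}
where $\lambda_1^\Omega$ is the first Dirichlet eigenvalue of $-\Delta$. He assumes that $n=2,3$, that the coefficients are $C^1$ with given boundary values, and that all gaps between distinct eigenvalues obey a uniform polynomial lower bound. Jin, Lu, Quan and Zhou \cite{JLQZ} obtained H\"older stability for large $T$ under a positivity condition that requires a source term. Huo, Jin and Zhou \cite{HJZ} treated source-free subdiffusion of order less than one, without boundary values of the coefficient. Lin and Lin \cite{LL} proved Lipschitz stability at any prescribed time for a different experiment, driven by a boundary input $e^{\lambda t}$ with $\lambda$ large. To our knowledge, it has remained open whether \eqref{triki} needs the gap condition, and whether uniqueness in (P) needs a large time. We settle both questions.

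Let $L_a=-\div(a\nabla\cdot)$ with the Dirichlet condition. Denote its eigenvalues by $\lambda_1(a)<\lambda_2(a)\le\cdots$, and let $\phi_k(a)$ be orthonormal eigenfunctions with $\phi_1(a)>0$. Set
\[
\gamma(a)=\lambda_2(a)-\lambda_1(a),\qquad c(a)=\int_\Omega u_0\,\phi_1(a)\,dx .
\]
The first gap $\gamma(a)$ is automatically bounded below on $\A$ (Lemma \ref{A1}).

\begin{theorem}\label{T1}
Let $2\le p<\infty$, and let $\|u_0\|_*=\|u_0\|_2$. If $p>n$, one may take $\|u_0\|_*=\|d_\Omega u_0\|_1$ instead. There are $C_0,C>0$, depending only on $\Omega$, $a_+$ and $p$, such that if $a,\tilde a\in\A$ and $T>0$ satisfy
\begin{equation}\label{time}
c(b)^2e^{\gamma(b)T}\ge C_0\|u_0\|_*^2\qquad\text{for }b=a\text{ and }b=\tilde a,
\end{equation}
then
\begin{equation}\label{stab}
\|a-\tilde a\|_p\le C\,\frac{\|u_0\|_*}{c(a)^2}\,e^{\lambda_1(a)T}\,\|u_a(T)-u_{\tilde a}(T)\|_{W^{2,p}}.
\end{equation}
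\end{theorem}

\begin{corollary}\label{C1}
There is $T_0$, depending only on $\Omega$ and $a_+$, such that for every nonzero $u_0\ge0$ and every $T\ge T_0$ the map $a\mapsto u_a(T)$ is injective on $\A$. Moreover, \eqref{stab} then holds for all $a,\tilde a\in\A$ with $p=n+1$ and $\|u_0\|_*=\|d_\Omega u_0\|_1$.
\end{corollary}

\begin{remark}
For $p=2$, Theorem \ref{T1} gives \eqref{triki} for large $T$ on any subset of $\A$ on which $|c(a)|$ is bounded below. Such a lower bound is what the hypothesis on $u_0$ in \cite{Tr} is used for, and it holds on all of $\A$ if $u_0\ge0$. The rate $e^{\lambda_1(a)T}$ is optimal: if $a\ne\tilde a$ have the same first eigenvalue, both final states are $O(e^{-\lambda_1(a)T})$.

The hypothesis $\int u_0d_\Omega\ne0$ of the 2020 preprint of \cite{Tr} is not sufficient by itself. Indeed, given $a\ne\tilde a$ and $\lambda>a_+\lambda_1^\Omega$, let $u_0$ be the component of $d_\Omega$ orthogonal to all eigenfunctions of $L_a$ and $L_{\tilde a}$ with eigenvalue at most $\lambda$. Since $d_\Omega\notin C^1(\Omega)$, we have $\int u_0d_\Omega=\|u_0\|_2^2>0$, yet both solutions are $O(e^{-\lambda T})$ in $H^2$. The journal version uses a dominance condition on the positive and negative parts of $u_0$; see the account in \cite{LL}.
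\end{remark}

One would like to take $T_0=0$ in Corollary \ref{C1}, at least for smooth data and known boundary values. This is impossible, however close to a constant the coefficients are assumed to be.

\begin{theorem}\label{T2}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge1$, and let $a_0\in(1,a_+)$ be a constant. There is $T_1>0$ with the following property. For all $T\in(0,T_1)$, $j\in\mathbb N$ and $\varepsilon>0$ there are radial functions $a,\tilde a\in\A\cap C^\infty(\overline\Omega)$ and $u_0\in C^\infty(\overline\Omega)$ such that
\begin{gather*}
u_0>0\text{ in }\Omega,\qquad u_0=0\ \text{ and }\ a=\tilde a=a_0\text{ on }\Gamma,\\
\|a-a_0\|_{C^j}+\|\tilde a-a_0\|_{C^j}<\varepsilon,\qquad a\ne\tilde a,\qquad u_a(T)=u_{\tilde a}(T).
\end{gather*}
\end{theorem}

Condition \eqref{time} says that $T\ge\gamma^{-1}\big(2\log(\|u_0\|_*/|c|)+\log C_0\big)$ for both coefficients. The next result shows that only the value of $C_0$ can be improved. It also shows that, for a fixed sign-changing $u_0$, uniqueness may fail at all large times.

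\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge2$. There is a smooth radial coefficient $a_*>1$ such that, for $u_0=\phi_2(a_*)$ and every sufficiently large $T$, there are smooth radial coefficients $a_T\ne\tilde a_T$ with $u_{a_T}(T)=u_{\tilde a_T}(T)$. As $T\to\infty$, both converge to $a_*$ in $C^1(\overline\Omega)$, and
\[
c(b)^2e^{\gamma(b)T}\longrightarrow\frac{\lambda_2(a_*)}{\lambda_1(a_*)}\qquad\text{for }b=a_T\text{ and }b=\tilde a_T.
\]
\end{theorem}

\begin{remark}
The coefficients of Theorem \ref{T3} belong to $\A$ for large $T$ if $a_+>\|a_*\|_{W^{1,\infty}}$. Unlike those of Theorem \ref{T2}, they are not claimed to agree on $\Gamma$. We do not determine the best threshold when the boundary values are prescribed.
\end{remark}

The proof of Theorem \ref{T1} follows the plan of \cite{Tr}: one isolates the first mode, regards the equation at time $T$ as a transport equation for the coefficient, and absorbs the remainder. The transport estimate is an $L^p$ form of the weighted identity of \cite{BCDPW}. As in \cite{LL}, we compare functions of the two operators instead of individual spectral projections. Two further points give the threshold \eqref{time}. The scale of the coefficient is read from the amplitude of the data, and the transport equation is used a second time to control initial states concentrated near $\Gamma$.

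For Theorem \ref{T2} we add to the first eigenfunction a wave packet that has almost disappeared at time $T$. It resonates with perturbations of the coefficient at half its frequency, and this creates a kernel for the linearized problem. When the phase of the packet makes a full turn, the kernel element changes sign, so it vanishes on $\Gamma$ for some phase. The Fredholm structure involved is familiar from source problems with final data \cite{CY}, and the passage to the nonlinear problem is the method of Crandall and Rabinowitz \cite{CR}.

Section \ref{S2} contains the transport and perturbation estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Standard facts are collected in Appendix \ref{App}.

\section{Preliminary results}\label{S2}

Fix $p\in[2,\infty)$. Fix also a finite $s>\max(n,p)$, so large that $1/p+1/s<1/n$ if $p>n$. In this section and the next, $C$ depends only on $\Omega$, $a_+$, $p$ and the number $M$ introduced below. For $a,\tilde a\in\A$ put
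\[
\alpha=\frac a{\lambda_1(a)},\quad \tilde\alpha=\frac{\tilde a}{\lambda_1(\tilde a)},\quad h=\alpha-\tilde\alpha,\quad L=L_\alpha,\quad\tilde L=L_{\tilde\alpha}.
\]
Let $\mu_k,\phi_k$ and $\tilde\mu_k,\tilde\phi_k$ be the eigenelements of $L$ and $\tilde L$. Then $\mu_1=\tilde\mu_1=1$, and $\mu_2,\tilde\mu_2\in[1+C^{-1},C]$. Lemma \ref{A1} gives $|\phi_k|\le C\mu_k^{N}d_\Omega$ for some $N=N(n,p)$. Summing over the modes we get, after increasing $N$,
\begin{equation}\label{smooth}
\|F(L)v\|_{W^{2,s}}\le C\sup_k\big(\mu_k^N|F(\mu_k)|\big)\,\|d_\Omega v\|_1 ,
\end{equation}
and likewise for $\tilde L$. Note that $\|d_\Omega v\|_1\le C\|v\|_2$.

Let $g\in W^{2,s}(\Omega)\cap H_0^1(\Omega)$ satisfy, for some $M>0$,
\begin{equation}\label{good}
\|g\|_{W^{2,s}}\le M,\qquad g\ge d_\Omega/M,\qquad \alpha|\nabla g|^2+(p-1)gLg\ge1/M,
\end{equation}
and set
\[
f=\div(h\nabla g)=(\tilde L-L)g,\qquad\eta=\|f\|_p.
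\]

\begin{lemma}\label{L1}
We have $\|h\|_p\le C\eta$.
\end{lemma}

\begin{proof}
With $\zeta=h/\alpha$ we have $f=\alpha\nabla\zeta\cdot\nabla g-\zeta Lg$. Multiply by $|\zeta|^{p-2}\zeta g$ and integrate by parts. There is no boundary term because $g=0$ on $\Gamma$, so
\[
\int_\Omega|\zeta|^p\big(\alpha|\nabla g|^2+(p-1)gLg\big)=-p\int_\Omega fg\,|\zeta|^{p-2}\zeta .
\]
Now use \eqref{good} and H\"older's inequality.
\end{proof}

Let $\mu_*=\min(\mu_2,\tilde\mu_2)$. For a real function $F$ on $\Sigma=\{1\}\cup[\mu_*,\infty)$ that is $C^1$ on the half-line, put
\[
[F]_N=|F(1)|+\sup_{\mu\ge\mu_*}\mu^N\big(|F(\mu)|+|F'(\mu)|\big),\qquad D_F=F(L)-F(\tilde L).
\]

\begin{proposition}\label{P1}
There is $N=N(n,p)$ such that, for either choice of $\|\cdot\|_*$ in Theorem \ref{T1},
\begin{equation}\label{pert}
\|D_Fv\|_p\le C[F]_N\,\eta\,\|v\|_*,\qquad v\in L^2(\Omega).
\end{equation}
\end{proposition}

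\begin{proof}
We increase $N$ finitely many times during the proof.

\emph{Step 1: from $L^2$ to $L^2$.} For $\mu\le\mu'$ in $\Sigma$,
\[
|F(\mu)-F(\mu')|\le C[F]_N\,\mu^{1-N}\,\frac{\mu'-\mu}{\mu'}.
\]
This is clear if $\mu=1$ or $\mu'\ge2\mu$, and follows from the mean value theorem otherwise. Moreover
\[
\langle D_F\tilde\phi_k,\phi_j\rangle=(F(\mu_j)-F(\tilde\mu_k))\langle\tilde\phi_k,\phi_j\rangle,\qquad
(\mu_j-\tilde\mu_k)\langle\tilde\phi_k,\phi_j\rangle=\int_\Omega h\nabla\tilde\phi_k\cdot\nabla\phi_j .
\]
The fields $(\alpha/\mu_j)^{1/2}\nabla\phi_j$ are orthonormal in $L^2$. Bessel's inequality therefore gives
\[
\sum_k\sum_{j:\,\mu_j\ge\tilde\mu_k}|\langle D_F\tilde\phi_k,\phi_j\rangle|^2\le C[F]_N^2\sum_k\tilde\mu_k^{2-2N}\|h\nabla\tilde\phi_k\|_2^2\le C[F]_N^2\|h\|_2^2
\]
for $N$ large. The terms with $\mu_j<\tilde\mu_k$ are treated symmetrically. Thus the Hilbert--Schmidt norm of $D_F$ is at most $C[F]_N\|h\|_2$.

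\emph{Step 2: from $L^2$ to $L^p$.} Put $F^\sharp(\mu)=\mu F(\mu)$ and $w=F(\tilde L)v$. Then
\begin{equation}\label{iter}
D_Fv=L^{-1}D_{F^\sharp}v+L^{-1}\div(h\nabla w).
\end{equation}
By Lemma \ref{A1} and \eqref{smooth}, the last term has $L^p$ norm at most $C[F]_N\|h\|_p\|v\|_2$. Each application of $L^{-1}$ lowers the reciprocal of the Lebesgue exponent by a fixed amount. Iterating \eqref{iter} finitely many times, and using Step 1 and Lemma \ref{L1}, we obtain \eqref{pert} with $\|v\|_*=\|v\|_2$.

\emph{Step 3: the weighted norm.} Let $p>n$. We claim that
\begin{equation}\label{point}
|D_Fv|\le C[F]_N\,\eta\,\|v\|_2\,d_\Omega\quad\text{in }\Omega.
\end{equation}
Normalize $[F]_N=\|v\|_2=1$. The first term in \eqref{iter} vanishes on $\Gamma$ and is $O(\eta)$ in $W^{2,p}\subset C^1(\overline\Omega)$ by Step 2. So it obeys \eqref{point}.

For the second term put $\theta=w/g$. In coordinates $y$ that flatten $\Gamma$ we have $w/y_n=\int_0^1\partial_nw(y',ty_n)\,dt$. Since $\int_0^1t^{-1/s}dt<\infty$, this quotient is bounded in $W^{1,s}$. The same holds for $g/y_n$, which is also bounded below. Hence $\|\theta\|_{W^{1,s}}\le C$.

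Let $1/r=1/p+1/s$, so that $r>n$, and put $H=h\nabla\theta$ and $Z=L^{-1}\div H$. Then $\|H\|_r+\|Z\|_{W^{1,r}}\le C\eta$. We have
\begin{align*}
\div(h\nabla w)&=\theta f+H\cdot\nabla g+\div(gH),\\
L(gZ)&=\div(gH)-H\cdot\nabla g-2\alpha\nabla g\cdot\nabla Z+ZLg,
\end{align*}
and therefore
\[
L^{-1}\div(h\nabla w)=gZ+L^{-1}\big(\theta f+2H\cdot\nabla g+2\alpha\nabla g\cdot\nabla Z-ZLg\big).
\]
Here $|gZ|\le C\eta\,d_\Omega$, and the function in parentheses is $O(\eta)$ in $L^r$. This proves \eqref{point}.

Since $D_F$ is symmetric, \eqref{point} gives $\|D_Fv\|_2\le C[F]_N\eta\|d_\Omega v\|_1$. Finally write $F=F_1F_2$ with $F_1(\mu)=\mu^{-N_0}$ and $N_0$ large. Then
\[
D_F=D_{F_2}F_1(L)+F_2(\tilde L)D_{F_1},
\]
and \eqref{pert} follows from the last estimate, Step 2 and \eqref{smooth}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Normalize $\|u_0\|_*=1$ and put $\varepsilon=1/C_0$. We choose $\varepsilon$ small below; the constants $C$ do not depend on it. Write
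\begin{gather*}
\tau=\lambda_1(a)T,\quad u=u_a(T)=e^{-\tau L}u_0,\quad c=c(a),\quad m=|c|e^{-\tau},
\end{gather*}
and use tildes for the same quantities attached to $\tilde a$. Let $\kappa=\max(|c|,|\tilde c|)\le C$. We shall prove
\begin{equation}\label{goal}
\|a-\tilde a\|_p\le\frac{C}{\varepsilon}\,\frac{\delta}{\kappa},\qquad \delta=\frac{\|u-\tilde u\|_{W^{2,p}}}{\max(m,\tilde m)} .
\end{equation}
This implies \eqref{stab}, since $\kappa\max(m,\tilde m)\ge c^2e^{-\tau}$. By symmetry we may assume $m\ge\tilde m$ and $c>0$. We may also assume $\delta<\varepsilon\kappa$, since otherwise \eqref{goal} is trivial.

For small $\varepsilon$, condition \eqref{time} forces $T,\tau,\tilde\tau\ge2$. Put $\Theta=\max(e^{-\mu_2\tau},e^{-\tilde\mu_2\tilde\tau})$. By \eqref{time},
\[
\frac{e^{-\mu_2\tau}}m=\frac{e^{-\gamma(a)T}}{c}\le\min\big(\varepsilon c,\ \sqrt\varepsilon\,e^{-\gamma(a)T/2}\big),
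\]
and the same holds with tildes. Hence
\begin{equation}\label{Theta}
\Theta/m\le\varepsilon\kappa,\qquad\tau\Theta/m\le C\sqrt\varepsilon.
\end{equation}

Let $g=u/m$. By \eqref{smooth} and \eqref{Theta},
\[
\|g-\phi_1\|_{W^{2,s}}+\|Lg-\phi_1\|_\infty\le C\varepsilon.
\]
By Lemma \ref{A1}, $g$ satisfies \eqref{good} for small $\varepsilon$, with $M$ depending only on $\Omega,a_+,p$. The identity
\[
(L-\tilde L)u=(L-1)u-(\tilde L-1)\tilde u-(\tilde L-1)(u-\tilde u)
\]
gives
\begin{equation}\label{basic}
\eta\le C\delta+m^{-1}\|(L-1)u-(\tilde L-1)\tilde u\|_p .
\end{equation}
Neither $(L-1)u$ nor $(\tilde L-1)\tilde u$ contains a first mode, so both are $O(\Theta)$ by \eqref{smooth}. We obtain the preliminary bound $\eta\le C\varepsilon\kappa$.

Next we compare $\tau$ and $\tilde\tau$. Let $P,\tilde P$ be the orthogonal projections onto $\phi_1,\tilde\phi_1$. Apply Proposition \ref{P1} to the indicator function of $\{1\}$. This gives
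\begin{gather*}
\big||c|-|\tilde c|\big|\le\|(P-\tilde P)u_0\|_2\le C\eta,\\
m-\tilde m\le\|(P-\tilde P)u\|_2+\|u-\tilde u\|_2\le Cm(\eta+\delta).
\end{gather*}
For small $\varepsilon$ it follows that $|c|,|\tilde c|\ge\kappa/2$ and $\tilde m\ge m/2$. Since $\tau=\log(|c|/m)$ and $\tilde\tau=\log(|\tilde c|/\tilde m)$,
\begin{equation}\label{tau}
|\tau-\tilde\tau|\le C(\delta+\eta/\kappa)\le C\varepsilon\le1 .
\end{equation}

Let $F_t(\mu)=(\mu-1)e^{-t\mu}$. Then
\[
(L-1)u-(\tilde L-1)\tilde u=D_{F_\tau}u_0+(F_\tau-F_{\tilde\tau})(\tilde L)u_0.
\]
By \eqref{tau} we have $[F_\tau]_N\le C\tau\Theta$, and by \eqref{smooth} the last term has $L^p$ norm at most $C\Theta|\tau-\tilde\tau|$. Combining \eqref{basic}, \eqref{pert}, \eqref{tau} and \eqref{Theta}, we get
\[
\eta\le C\delta+C\frac\Theta m\Big(\tau\eta+\delta+\frac\eta\kappa\Big)\le C\delta+C\sqrt\varepsilon\,\eta .
\]
Fix $\varepsilon$ small enough to absorb the last term. Then $\|h\|_p\le C\eta\le C\delta$, and \eqref{tau} gives $|\lambda_1(a)-\lambda_1(\tilde a)|\le C\delta/\kappa$. Since
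\[
a-\tilde a=\lambda_1(a)h+(\lambda_1(a)-\lambda_1(\tilde a))\tilde\alpha,
\]
we obtain \eqref{goal}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
If $u_0\ge0$, Lemma \ref{A1} gives $c(b)\ge C^{-1}\|d_\Omega u_0\|_1$ and $\gamma(b)\ge C^{-1}$ for all $b\in\A$. So \eqref{time} holds for $p=n+1$ as soon as $T\ge C\log(C^2C_0)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

From now on $\Omega$ is the unit ball and $r=|x|$. After rescaling time we may take $a_0=1$; the condition $a,\tilde a\in\A$ will follow from closeness to $a_0$ in $C^1$.

\subsection{Radial solutions}\label{radial}
Let $X=C([0,1])$ and $\mathcal H=L^2((0,1),r^{n+1}dr)$. Define
\[
\Lambda y=-y''-\frac{n+1}{r}y',\qquad \mathcal D=\{y\in C^2([0,1]):\ y'(0)=0,\ y'(1)+ny(1)=0\}.
\]
This is the radial part of a Robin Laplacian on the unit ball of $\R^{n+2}$; see Lemma \ref{A2}. For $q\in X$ put
\[
\mathcal Iq(x)=\int_{|x|}^1\rho\,q(\rho)\,d\rho.
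\]
If $b\in X$ is positive and $y=bq\in\mathcal D$, then $L_b\mathcal Iq=ny+ry'=\mathcal I\Lambda y$. Hence the solution of \eqref{heat} with coefficient $b$ and initial state $\mathcal Iq_0$ is $\mathcal I\F_t(b,q_0)$, where
\[
\F_t(b,q_0)=b^{-1}e^{-tb\Lambda}(bq_0)=\Lambda e^{-tb\Lambda}\Lambda^{-1}q_0 .
\]
For $t>0$ this is analytic in $(b,q_0)$ with values in $X$. The eigenfunctions of $q\mapsto\Lambda(bq)$ are the functions $-\phi'/r$, where $\phi$ is a radial eigenfunction of $L_b$. The first one equals $\lambda_1(b)\,b^{-1}r^{-n}\int_0^r\phi_1(b)\rho^{n-1}d\rho$, so it is positive on $[0,1]$.

In this section $\lambda_1$ and $\phi_1=\mathcal I\psi$ refer to $b=1$, and $\Lambda'=\Lambda-\lambda_1\ge0$. Given $v\in C_c^\infty(0,1)$, define
\[
\omega(t)=\frac{e^{-t\Lambda'}v}{\psi},\qquad S=\int_0^Te^{-t\Lambda'}dt,\qquad Kf=S^{-1}\int_0^Te^{-(T-t)\Lambda'}(\omega(t)f)\,dt .
\]
For $s\in\R$, Duhamel's formula gives
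\begin{equation}\label{lin}
\partial_b\F_T(1,\psi-sv)h=-e^{-\lambda_1T}\Lambda S\,(I-sK)(\psi h).
\end{equation}
The operator $\Lambda S=I-e^{-T\Lambda'}+\lambda_1S$ is an injective compact perturbation of the identity, hence invertible on $X$ and on $\mathcal H$. Moreover
\begin{equation}\label{split}
Kf=\omega(T)f+\int_0^TS^{-1}e^{-(T-t)\Lambda'}\big((\omega(t)-\omega(T))f\big)\,dt.
\end{equation}
For $0<t\le T$ the operator $S^{-1}e^{-t\Lambda'}$ is compact with norm $O(1/t)$, and $\omega$ is Lipschitz in $t$ with values in $X$. So the integral in \eqref{split} is a compact operator on both spaces.

\subsection{A model on the line}
Consider a norm-continuous, $2\pi$-periodic family $(K_\theta)$ of real bounded operators on a Hilbert space with a conjugation. We call it \emph{twisted} if there are $\nu_\theta\in(1/2,2)$ and real vectors $f_\theta\ne0$, both continuous in $\theta$, such that $\nu_\theta$ is an isolated, algebraically simple eigenvalue of $K_\theta$ and
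\[
K_\theta f_\theta=\nu_\theta f_\theta,\qquad\nu_{\theta+2\pi}=\nu_\theta,\qquad f_{\theta+2\pi}=-f_\theta .
\]
This property is unaffected by a fixed real similarity and by adding or removing a zero block. It persists under real, continuous, periodic perturbations that are uniformly small in norm. To see this, apply the perturbed Riesz projection \cite{Ka} to $f_\theta$.

Put $\m(\lambda)=\int_0^1e^{-t\lambda}dt$, so that $\m(\lambda)\asymp(1+\lambda)^{-1}$ for $\lambda\ge0$.

\begin{lemma}\label{L2}
There are real Schwartz functions $V_\theta=V^1\cos\theta+V^2\sin\theta$ on $\R$ such that, with $V_\theta(t)=e^{t\partial_x^2}V_\theta$, we have $\|V_\theta(1)\|_\infty\le1/8$ and the family
\[
\mathcal K_\theta f=\m(-\partial_x^2)^{-1}\int_0^1e^{(1-t)\partial_x^2}(V_\theta(t)f)\,dt
\]
is twisted on $L^2(\R)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be even, positive on $(-1,1)$ and zero elsewhere. Let $G$ be the self-adjoint Hilbert--Schmidt operator on $L^2(\R)$ with kernel $\chi(\xi-\xi')e^{-(\xi+\xi')^2/4}$. The kernel is nonnegative, and positive for $|\xi-\xi'|<1$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, $\|G\|^2$ is a simple eigenvalue of $G^2$, with a positive eigenfunction $\Psi$. Simplicity shows that $\Psi$ is even and that $G\Psi=\|G\|\Psi$.

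On $L^2(\R)^2$ use the conjugation $(F_+,F_-)\mapsto(\overline{F_-(-\,\cdot)},\overline{F_+(-\,\cdot)})$. The family
\[
J_\theta=\frac1{\|G\|}\begin{pmatrix}0&e^{i\theta}G\\e^{-i\theta}G&0\end{pmatrix}
\]
is twisted, with $\nu_\theta=1$ and $f_\theta=(e^{i\theta/2}\Psi,e^{-i\theta/2}\Psi)$.

For large $k$ define
\[
V_\theta(x)=\int_\R e^{ix\zeta}\pi_\theta(\zeta)\,d\zeta,\qquad\pi_\theta(\zeta)=\frac3{\|G\|}\,e^{\zeta^2/4}\chi(|\zeta|-k)\,e^{i\theta\operatorname{sgn}\zeta}.
\]
Then $\|V_\theta(1)\|_\infty\le Ce^{-3(k-1)^2/4}$, where $C$ does not depend on $k$. After Fourier transformation, $\mathcal K_\theta$ has the kernel
\[
\mathcal K_\theta(\xi,\xi')=\pi_\theta(\zeta)\,e^{-\min(\xi^2,\zeta^2)}\,\frac{\m(|\zeta^2-\xi^2|)}{\m(\xi^2)},\qquad\zeta=\xi-\xi'.
\]
The last fraction is at most $C(1+\zeta^2)$. The weight $w(\xi)=e^{-\min(\xi^2,k^2)/2}$ is bounded above and below for fixed $k$, so it suffices to study the kernel
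\[
\mathcal J_\theta(\xi,\xi')=w(\xi)^{-1}\mathcal K_\theta(\xi,\xi')w(\xi').
\]
It is supported where $||\zeta|-k|\le1$. Put $z=(\xi+\xi')/2$, so that $\xi^2+\xi'^2=\zeta^2/2+2z^2$.

Where $|z|>k/4$, we have $\xi^2+\xi'^2\ge5k^2/8-k$. Since $e^{-\min(\xi^2,\zeta^2)}\le e^{2k}w(\xi)^2$,
\[
|\mathcal J_\theta|\le Ce^{Ck+k^2/4}\,w(\xi)w(\xi')\le Ce^{Ck-k^2/16}.
\]
By Schur's test, this part of the operator tends to zero in norm as $k\to\infty$.

Where $|z|\le k/4$, the numbers $\xi,\xi'$ have opposite signs and modulus at most $3k/4+1/2$. There
\[
\mathcal J_\theta=\frac{3}{\|G\|}\,e^{i\theta\operatorname{sgn}\zeta}\chi(|\zeta|-k)\,e^{-z^2}\,\frac{\m(\zeta^2-\xi^2)}{\m(\xi^2)} .
\]
The last fraction is bounded uniformly in $k$, and tends to $1/3$ when $z$ stays bounded. Embed $L^2(\R)$ in $L^2(\R)^2$ by restricting to the positive and negative half-lines and moving the points $\pm k/2$ to the origin. The conjugation above then corresponds to complex conjugation in the variable $x$. By dominated convergence, this part of $\mathcal J_\theta$ tends to $J_\theta$ in Hilbert--Schmidt norm, uniformly in $\theta$. It remains to fix $k$ large.
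\end{proof}

\subsection{From the line to the ball}
Put $\ell=\sqrt T$ and use the variable $x=(r-1/2)/\ell\in I_\ell=(-1/(2\ell),1/(2\ell))$. Fix $\chi_0\in C_c^\infty(0,1)$ equal to $1$ near $1/2$, and set
\[
v_\theta(r)=\psi(1/2)\chi_0(r)V_\theta(x).
\]
Let $\omega_\theta$ and $K_\theta$ be the objects of Section \ref{radial} for $v=v_\theta$.

\begin{proposition}\label{P2}
For all sufficiently small $T$, the family $(K_\theta)$ is twisted on $\mathcal H$, $\|\omega_\theta(T)\|_\infty\le1/4$, and $\mathcal I(\psi-sv_\theta)>0$ in $\Omega$ for all $|s|\le2$ and all $\theta$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $\theta$, by linearity in $(\cos\theta,\sin\theta)$. The function $\mathcal Iv_\theta$ is $O(\ell)$ and is supported in a fixed compact subset of $\Omega$. Since $\mathcal I\psi=\phi_1>0$, the last assertion follows.

The function $Y(t,r)=\psi(1/2)\chi_0(r)V_\theta(t/T,x)$ takes values in $\mathcal D$ and satisfies $(\partial_t+\Lambda)Y=O(1/\ell)$. As $e^{-t\Lambda}$ is a contraction on $X$, we have $\|e^{-t\Lambda}v_\theta-Y(t)\|_\infty\le C\ell$ for $t\le T$. Let $W_\ell(t)$ be $\omega_\theta(Tt)$, viewed as a function of $x$ and extended by zero outside $I_\ell$. Since $xV_\theta(t,x)$ is bounded and $\|\Lambda v_\theta\|_\infty\le C/T$, we get for $0\le t\le1$
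\begin{equation}\label{Wconv}
\|W_\ell(t)-V_\theta(t)\|_{L^\infty(\R)}\le C\ell,\qquad\|\partial_tW_\ell(t)\|_{L^\infty(\R)}\le C.
\end{equation}
This proves the bound on $\omega_\theta(T)$.

The map $Uf=\ell^{1/2}r^{(n+1)/2}f$ is unitary from $\mathcal H$ onto $L^2(I_\ell)$. The self-adjoint operator $H_\ell=TU\Lambda'U^{-1}\ge0$ acts as
\[
-\partial_x^2+\ell^2\Big(\frac{n^2-1}{4r^2}-\lambda_1\Big).
\]
We extend functions of $H_\ell$ by zero to $L^2(\R)$. For $\varphi\in C_c^\infty(\R)$ we have $(H_\ell+1)^{-1}(\varphi-\varphi'')\to\varphi$ as $\ell\to0$. Hence $(H_\ell+1)^{-1}\to(1-\partial_x^2)^{-1}$ strongly. By polynomial approximation, $\Phi(H_\ell)\to\Phi(-\partial_x^2)$ strongly whenever $\Phi$ is real and continuous and $(1+\lambda)\Phi(\lambda)$ is bounded.

For such $\Phi$, and for $Z$ continuous and vanishing at infinity, we even have
\begin{equation}\label{norm}
\|(\Phi(H_\ell)-\Phi(-\partial_x^2))Z\|_{L^2\to L^2}\longrightarrow0 .
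\end{equation}
Indeed, we may assume that $Z$ has compact support, and pass to adjoints. If $f_\ell\rightharpoonup f$ along a sequence $\ell\to0$, then $(\Phi(H_\ell)-\Phi(-\partial_x^2))f_\ell$ tends weakly to zero and is bounded in $H^2_{\rm loc}$. Its product with $Z$ therefore tends to zero in $L^2$.

Now put $\Phi_t(\lambda)=e^{-(1-t)\lambda}/\m(\lambda)$, so that $|\Phi_t|\le C/(1-t)$. By \eqref{split},
\[
UK_\theta U^{-1}=W_\ell(1)+\int_0^1\Phi_t(H_\ell)\big(W_\ell(t)-W_\ell(1)\big)\,dt.
\]
The same formula gives $\mathcal K_\theta$, with $-\partial_x^2$ and $V_\theta$ in place of $H_\ell$ and $W_\ell$. By \eqref{Wconv}, \eqref{norm} and dominated convergence, $UK_\theta U^{-1}\to\mathcal K_\theta$ in norm. Lemma \ref{L2} completes the proof.
\end{proof}

\subsection{The nonlinear problem}
Fix $T$ as in Proposition \ref{P2}, and let $\nu_\theta,f_\theta$ be the corresponding eigenelements. By \eqref{split}, for $|z|>1/4$ the operator $K_\theta-z$ and its square are Fredholm of index zero on both $X$ and $\mathcal H$.

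Their kernels are the same in the two spaces. Indeed, $X$ is dense in $\mathcal H$, so the kernel on $X$ lies in the kernel on $\mathcal H$, while the kernel of the adjoint on $\mathcal H^*$ lies in that on $X^*$. As both indices vanish, the dimensions agree. Consequently $\nu_\theta$ is also an isolated, algebraically simple eigenvalue on $X$, and $\theta\mapsto f_\theta$ is continuous into $X$.

For small $\sigma$, consider the following system for $(s,h)\in\R\times X$:
\begin{equation}\label{sys}
\frac12\int_{-1}^1\partial_b\F_T(1+\sigma th,\psi-sv_\theta)h\,dt=0,\qquad\langle\psi h-f_\theta,f_\theta\rangle_{\mathcal H}=0 .
\end{equation}
For $\sigma\ne0$ the first equation says that
\begin{equation}\label{same}
\F_T(1+\sigma h,\psi-sv_\theta)=\F_T(1-\sigma h,\psi-sv_\theta).
\end{equation}
For $\sigma=0$, \eqref{lin} shows that $(s,h)=(1/\nu_\theta,f_\theta/\psi)$ is a solution. Up to invertible factors, the derivative of the system at this point is
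\[
(\dot s,\dot f)\longmapsto\big((I-\nu_\theta^{-1}K_\theta)\dot f-\dot s\,\nu_\theta f_\theta,\ \langle\dot f,f_\theta\rangle_{\mathcal H}\big).
\]
This is an isomorphism because $\nu_\theta$ is algebraically simple. We apply the implicit function theorem, uniformly for $\theta\in[0,2\pi]$. For small $\sigma$ it gives a unique solution $(s_{\sigma,\theta},h_{\sigma,\theta})$ near $(1/\nu_\theta,f_\theta/\psi)$, continuous in $(\sigma,\theta)$. In particular $|s_{\sigma,\theta}|<2$ and $h_{\sigma,\theta}\ne0$.

The first equation in \eqref{sys} is odd in $h$, while $v_{2\pi}=v_0$ and $f_{2\pi}=-f_0$. By uniqueness, $h_{\sigma,2\pi}=-h_{\sigma,0}$. So for each small $\sigma>0$ there is a $\theta$ with $h_{\sigma,\theta}(1)=0$. For this $\theta$ put
\[
a=1+\sigma h_{\sigma,\theta},\qquad\tilde a=1-\sigma h_{\sigma,\theta},\qquad u_0=\mathcal I(\psi-s_{\sigma,\theta}v_\theta).
\]
Then $a\ne\tilde a$, both equal $1$ on $\Gamma$, and $u_a(T)=u_{\tilde a}(T)$ by \eqref{same}. The state $u_0$ is smooth, positive in $\Omega$, and equal to $\phi_1$ near $\Gamma$.

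It remains to prove regularity. Let $q$ be the common value in \eqref{same}. For $\sigma=0$ it equals $e^{-\lambda_1T}\psi(1-s\omega_\theta(T))\ge\frac12e^{-\lambda_1T}\psi$, so $q$ is bounded below for small $\sigma$. With $y=aq$ and $\tilde y=\tilde aq$ we have
\[
a=\frac{2y}{y+\tilde y},\qquad\tilde a=2-a .
\]
By analyticity of the semigroups, $(a\Lambda)^iy$ and $(\tilde a\Lambda)^i\tilde y$ are bounded in $\mathcal D$ for every $i$, uniformly in $\sigma$. In particular $a$ and $\tilde a$ are bounded in $C^2$. If they are bounded in $C^{j,1/2}$ on the closed unit ball of $\R^{n+2}$, the Schauder estimates for the Robin problem bound $y,\tilde y$, and hence $a,\tilde a$, in $C^{j+2,1/2}$. Thus $a$ and $\tilde a$ are smooth and bounded in every $C^j$. They tend to $1$ uniformly as $\sigma\to0$, hence in every $C^j$. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

\emph{Step 1: choice of $a_*$.} We need $\lambda_2(a_*)$ to be simple, with a radial eigenfunction. Take a smooth radial $a_*$ with $\delta\le a_*\le1/\delta$. Let it equal $\delta$ on the two shells of width $\delta$ centered at $r=1/3$ and $r=2/3$, and $1/\delta$ outside the concentric shells of width $2\delta$. Radial test functions that vary only in the thin shells show that the second radial eigenvalue is bounded independently of $\delta$.

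Now let $f\in H_0^1(\Omega)$ have zero spherical means, and put $E=\int a_*|\nabla f|^2$. By Poincar\'e's inequality on spheres, the integral of $f^2$ outside the wider shells is at most $C\delta E$. Since $\int_0^1dr/a_*\le C$, integration along radii then bounds the integral of $f^2$ over each sphere in these shells by $CE$. Hence $\|f\|_2^2\le C\delta E$, and all nonradial eigenvalues are at least $1/(C\delta)$. Radial eigenvalues are simple, so a small $\delta$ works. Multiplying by a constant, we arrange that $a_*>1$.

\emph{Step 2: the final state near $a_*$.} We use the notation of Section \ref{radial}. Write $\lambda_j=\lambda_j(a_*)$ and $\phi_j(a_*)=\mathcal Iq_j$ for $j=1,2$, and put
\[
\rho=\lambda_2/\lambda_1,\qquad(q,q')=\int_\Omega\mathcal Iq\,\mathcal Iq'\,dx.
\]
The operator $q\mapsto\Lambda(bq)$ is symmetric for this scalar product. For $b$ near $a_*$ in $X$, let $\Pi_1(b),\Pi_2(b)$ be its first two spectral projections. By Lemma \ref{A2} and the contour integral for the semigroup,
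\[
\F_T(b,q_2)=e^{-\lambda_1(b)T}\Pi_1(b)q_2+\mathcal R(b),\qquad\mathcal R(b)=e^{-\lambda_2(b)T}\Pi_2(b)q_2+O(e^{-\lambda'T}),
\]
for some $\lambda'>\lambda_2$. All terms are analytic in $b$. The error bound also holds for the derivative in $b$, and after applying $q\mapsto\Lambda(bq)$.

For $t\in[0,1]$ and $Q$ near $q_1$ in $X$, put
\[
\lambda=\lambda_1+\frac tT,\qquad b=b(t,Q)=\lambda\,\frac{\Lambda^{-1}Q}{Q}.
\]
Then $\Lambda(bQ)=\lambda Q$, and $b$ is near $a_*$ for large $T$. So $\lambda_1(b)=\lambda$ and $\Pi_1(b)q_2=(q_2,Q)Q/(Q,Q)$.

Let $\varepsilon=e^{-(\lambda_2-\lambda_1)T/2}$, and restrict $Q$ to the ball $\|Q-q_1\|_X\le4\varepsilon\|q_2\|_X$. There $b=(\lambda/\lambda_1)a_*+O(\varepsilon)$, so
\[
\lambda_2(b)T=\lambda_2T+\rho t+O(\varepsilon T).
\]
The function $W(t,Q)=\varepsilon^{-1}e^{\lambda_1T}\mathcal R(b)$ therefore satisfies, uniformly as $T\to\infty$,
\[
W=\varepsilon\big(e^{-\rho t}q_2+o(1)\big),\qquad\|\partial_QW\|\le C\varepsilon T.
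\]
It follows that, for large $T$, the map
\[
Q\longmapsto q_1+\varepsilon e^t(Q,Q)q_2-W+(W,q_2)q_2
\]
is a contraction of this ball into itself. Its fixed point $Q_t$ is continuous in $t$ and satisfies $(q_2,Q_t)=\varepsilon e^t(Q_t,Q_t)$. For $b_t=b(t,Q_t)$ we obtain
\begin{equation}\label{fold}
\F_T(b_t,q_2)=\varepsilon e^{-\lambda_1T}(Q_t+W)=\varepsilon e^{-\lambda_1T}\big(q_1+\beta(t)q_2\big),
\end{equation}
where $\beta$ is continuous and
\[
\beta(t)=\varepsilon\big(e^t+e^{-\rho t}+o(1)\big).
\]

\emph{Step 3: two coefficients.} The function $e^t+e^{-\rho t}$ has a unique minimum, at $t_*=(\log\rho)/(1+\rho)\in(0,1)$. So $\beta$ has an interior minimum point that tends to $t_*$, and $\beta$ is not injective in any neighborhood of this point. Choose $t\ne\tilde t$, both tending to $t_*$, with $\beta(t)=\beta(\tilde t)$. Put $a_T=b_t$ and $\tilde a_T=b_{\tilde t}$. By \eqref{fold} they give the same final state, and they differ because their first eigenvalues do. Moreover
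\[
c(b_t)^2e^{\gamma(b_t)T}=\frac{(q_2,Q_t)^2}{(Q_t,Q_t)}\,\varepsilon^{-2}e^{(\rho-1)t+o(1)}=e^{(1+\rho)t+o(1)}\longrightarrow\rho ,
\]
and likewise for $\tilde t$.

Finally, $b_t=y/(q_1+\beta(t)q_2)$ with $y=b_t(Q_t+W)$. The denominator is smooth and bounded below. Since $\Lambda y$ is bounded in $X$, the coefficients $b_t$ are bounded in $C^2$, so they converge to $a_*$ in $C^1$. The bootstrap at the end of Section \ref{S4} shows that they are smooth. \qed

\appendix
\section{}\label{App}

We collect the standard facts used above.

\begin{lemma}\label{A1}
Let $1<r<\infty$. There are $C=C(\Omega,a_+,r)$ and $N=N(n,r)$ such that, for all $a\in\A$,
\begin{gather*}
\|L_a^{-1}\div H\|_{W^{1,r}}\le C\|H\|_r,\qquad\|L_a^{-1}f\|_{W^{2,r}}\le C\|f\|_r,\\
C^{-1}k^{2/n}\le\lambda_k(a)\le Ck^{2/n},\qquad\|\phi_k(a)\|_{W^{2,r}}\le C\lambda_k(a)^N,\\
\gamma(a)\ge C^{-1},\qquad\phi_1(a)\ge C^{-1}d_\Omega,\qquad\phi_1(a)+|\nabla\phi_1(a)|\ge C^{-1}.
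\end{gather*}
\end{lemma}

\begin{proof}
Each $L_a$ is an isomorphism from $W_0^{1,r}$ onto $W^{-1,r}$ \cite{Si}. It depends continuously on $a\in C(\overline\Omega)$, and $\A$ is compact in that space. This gives the first bound. The second follows by writing $L_aw=f$ as $-\Delta w=(f+\nabla a\cdot\nabla w)/a$ and using \cite[Theorem 9.15 and Lemma 9.17]{GT}. The second line follows from the min-max principle, Weyl's law, and iteration of the $W^{2,r}$ estimate.

For a fixed $a$, the last line expresses the simplicity of $\lambda_1$, the positivity of $\phi_1$, and Hopf's lemma. It is uniform because $a\mapsto(\lambda_1,\lambda_2,\phi_1)\in\R^2\times C^1(\overline\Omega)$ is continuous on the compact set $\A$.
\end{proof}

\begin{lemma}\label{A2}
The operator $\Lambda:\mathcal D\to X$ is invertible, and it extends to a positive self-adjoint operator on $\mathcal H$ with compact resolvent. For positive $b\in X$, the operator $-b\Lambda$ with domain $\mathcal D$ generates an analytic contraction semigroup on $X$. For $t>0$, the map $b\mapsto e^{-tb\Lambda}\in\mathcal L(X,\mathcal D)$ is analytic. So are the eigenvalues of $b\Lambda$, which are simple, and their spectral projections.
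\end{lemma}

\begin{proof}
Identify $X$ with the continuous radial functions on the closed unit ball of $\R^{n+2}$. Then $\Lambda=-\Delta$ with the condition $\partial_ry+ny=0$ on the sphere. Generation is the case of first-order boundary conditions in \cite[Section 3.1.5]{Lu}, and contractivity is the maximum principle. Replacing $b$ by $b+h$ is a perturbation of relative bound at most $\|h/b\|_\infty$. The Neumann series for the resolvent therefore converges uniformly on the contours that define the semigroup and the projections; see \cite[Chapters VII and IX]{Ka}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A86} G. Alessandrini, An identification problem for an elliptic equation in two variables, Ann. Mat. Pura Appl. 145 (1986), 265--295.
\bibitem{A20} G. Alessandrini, A small collection of open problems, Rend. Istit. Mat. Univ. Trieste 52 (2020), 591--600.
\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper, Diffusion coefficients estimation for elliptic partial differential equations, SIAM J. Math. Anal. 49 (2017), 1570--1592.
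\bibitem{CY} M. Choulli and M. Yamamoto, Generic well-posedness of a linear inverse parabolic problem with diffusion parameters, J. Inverse Ill-Posed Probl. 7 (1999), 241--254.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{HJZ} F. Huo, B. Jin and Z. Zhou, Diffusion coefficient identification in source-free subdiffusion from a single terminal observation, arXiv:2611.40709.
\bibitem{Is} V. Isakov, Inverse parabolic problems with the final overdetermination, Comm. Pure Appl. Math. 44 (1991), 185--209.
\bibitem{JLQZ} B. Jin, X. Lu, Q. Quan and Z. Zhou, Numerical recovery of the diffusion coefficient in diffusion equations from terminal measurement, arXiv:2405.10708.
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1995.
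\bibitem{LL} C.-L. Lin and Y.-H. Lin, Global recovery of a scalar diffusivity from a single final state, arXiv:2610.32063.
\bibitem{Lu} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.
\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{Si} C. G. Simader, On Dirichlet's Boundary Value Problem, Lecture Notes in Math. 268, Springer, 1972.
\bibitem{Tr} F. Triki, Coefficient identification in parabolic equations with final data, J. Math. Pures Appl. 148 (2021), 342--359; preprint arXiv:2005.05193.
\end{thebibliography}

\end{document}
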